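\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmintro}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RRR}{\mathbb{R}_{\geq 0}}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathfrak C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SCurr}{\mathcal{S}\mathrm{Curr}}
\newcommand{\rk}{\overline{\mathrm{rk}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[The intersection functional as an integral]{The intersection
functional on subset currents as the integral of a continuous function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
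For finitely generated subgroups $H,K$ of a free group $F_N$, let
$\mathcal N(H,K)$ be the sum of the reduced ranks of the groups
$H\cap gKg^{-1}$, one for each double coset $HgK$. Sasaki proved that
$\mathcal N$ has a unique continuous bilinear extension to the subset
currents on $F_N$. We give a one-page proof. The extension is the
integral, against the product of the two currents, of one explicit
continuous function with compact support. The same function also gives
a short proof of Sasaki's formula for $\mathcal N$ in terms of
intersections of closed subsets of the boundary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bonahon \cite{Bon86,Bon88} placed the closed geodesics of a hyperbolic
surface inside a cone of measures, the geodesic currents, and extended
the intersection number continuously to this cone. Kapovich and
Nagnibeda \cite{KN13} built a similar cone for the finitely generated
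subgroups of a free group $F_N$ of rank $N\geq 2$. Its elements, the
\emph{subset currents}, are the invariant locally finite measures on
the space $\C_N$ of closed subsets of $\partial F_N$ with more than one
point. The cone is denoted by $\SCurr(F_N)$. Each finitely generated
subgroup $H$ determines a \emph{counting current} $\eta_H$, and the
multiples of counting currents are dense.

Write $\rk(L)=\max\{\rank(L)-1,0\}$ for the \emph{reduced rank} of a
free group $L$. For finitely generated $H,K\leq F_N$ put
\[
\N(H,K)=\sum_{HgK\in H\backslash F_N/K}\rk(H\cap gKg^{-1}).
\]
This is the quantity in the Strengthened Hanna Neumann Conjecture
$\N(H,K)\leq \rk(H)\,\rk(K)$, which was posed in \cite{Neu90} and proved
by Friedman \cite{Fri15} and by Mineyev \cite{Min12}. Our aim is a short
proof of the main theorem of Sasaki's paper \cite{Sas15}.

\begin{thmintro}[Sasaki]
Exactly one continuous $\RRR$-bilinear map
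\[
\N\colon \SCurr(F_N)\times\SCurr(F_N)\to\RRR
\]
satisfies $\N(\eta_H,\eta_K)=\N(H,K)$ for all finitely generated
$H,K\leq F_N$. This map is symmetric and $\Out(F_N)$-invariant.
\end{thmintro}

We know of two earlier proofs. The one in \cite{Sas15} starts from the
fiber product of the core graphs of $H$ and $K$. It writes $\N(H,K)$ as
the number of edges, minus the number of vertices, plus the number of
contractible components, and extends the three terms separately. Most
of the work goes into the third term. The contractible components are
sorted by isomorphism type, each type is detected by occurrences of
finite trees in the core graphs, and the resulting infinite series is
shown to be continuous. The proof in \cite[Theorem 6.3]{Sas22} covers
all compact hyperbolic surfaces. It counts contractible components with
an intersection number of convex cores, which must first be extended
continuously to subset currents.

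Our proof consists of checking a formula. For a subtree $Y$ of the
Cayley tree of $F_N$, with $|Y|$ vertices, define
\begin{equation}\label{eq:kappa}
\kappa(Y)=
\begin{cases}
\dfrac{\deg_Y(\id)}{2}-1+\dfrac{1}{|Y|} & \text{if }\id\in Y,\\[6pt]
0 & \text{otherwise,}
\end{cases}
\end{equation}
where $1/\infty=0$. With $\Conv$ denoting the convex hull in the Cayley
tree, the functional is
\begin{equation}\label{eq:formula}
\N(\mu,\nu)=\int_{\C_N\times\C_N}
\kappa\bigl(\Conv(S)\cap\Conv(S')\bigr)\,d\mu(S)\,d\nu(S').
\end{equation}
The term $1/|Y|$ makes the sum of $\kappa$ over the vertices of a
quotient $L\backslash Y$ equal to $\rk(L)$, whether or not $L$ is
trivial. It also does no harm to continuity, since a finite tree that
looks infinite in a large ball has many vertices. As a result we never
have to recognize or count contractible components, and we use no fiber
products, occurrences or infinite series. No result of
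\cite{Sas15,Sas22} is used. Besides the basic properties of counting
currents, we quote only the density theorem of \cite{KN13}, on which
\cite{Sas15} also relies. It is applied in the last step, after the
continuous extension has been constructed.

Several of the ideas are borrowed. Counting the components of a graph by
giving each vertex the reciprocal of the size of its component, and
truncating this weight to make it local, is the method of Chazelle,
Rubinfeld and Trevisan \cite{CRT05}. Formulas in terms of the degree of
the root are standard for invariant random forests \cite{Hag97,AL07}.
The three terms of $\kappa$ integrate to the three terms of
\cite{Sas15}, and the tail estimate there also rests on the scarcity of
large components. The decomposition of $F_N/H\times F_N/K$ into orbits
is used for another purpose in \cite[Theorem 4.1]{Sas15}. What we add is
the observation that the single continuous integrand in
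\eqref{eq:formula} can replace the whole construction.

\smallskip
\noindent\textbf{Organization of this paper.}
Section \ref{sec:prelim} contains the definitions and the facts quoted
from \cite{KN13}. Theorem \ref{thm:main} is proved in Section
\ref{sec:functional}. Section \ref{sec:map}, which is not needed for
that proof, derives from \eqref{eq:formula} a second theorem of
\cite{Sas15}, relating $\N$ to the map $(S,S')\mapsto S\cap S'$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions regarding trees}
Choose a free basis $A$ of $F_N$. The Cayley tree $X$ has vertex set
$F_N$ and an edge $[g,ga]$ for each $g\in F_N$ and $a\in A$. Left
multiplication is a free action of $F_N$ on $X$, and
$\partial X=\partial F_N$. Let $B_r$ be the closed ball of integer
radius $r$ about $\id$. A \emph{subtree} of $X$ may be empty, finite or
infinite, so an intersection of subtrees is a subtree. We write $V(Y)$
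for the vertex set of a subtree $Y$, and $|Y|$ for its cardinality. For
a closed set $S\subset\partial X$, the subtree $\Conv(S)$ is the union
of the bi-infinite geodesics with both ends in $S$.

\subsection{The space of subset currents}
The closed subsets of $\partial X$ form a compact metrizable space in
the Vietoris topology. Those with at least two points form the subspace
$\C_N$. A \emph{subset current} is an $F_N$-invariant Borel measure on
$\C_N$ that is finite on compact sets. The topology of $\SCurr(F_N)$ is
the weakest one in which $\mu\mapsto\int h\,d\mu$ is continuous for
every compactly supported continuous function $h$.

For $r\geq1$ and a subtree $T\subset B_r$ containing $\id$, put
\[
C=\{S\in\C_N\mid \id\in\Conv(S)\},\qquad
C_r(T)=\{S\in\C_N\mid \Conv(S)\cap B_r=T\}.
\]
For each $r$, the finitely many sets $C_r(T)$ partition $C$. Some of
them are empty.

\begin{lemma}\label{lem:clopen}
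The sets $C$ and $C_r(T)$ are compact and open. Hence $\mu(C)$ and
$\mu(C_r(T))$ are finite and depend continuously on
$\mu\in\SCurr(F_N)$.
\end{lemma}

\begin{proof}
The edges at a vertex $v$ divide $\partial X$ into $2N$ clopen sets, and
$v\in\Conv(S)$ if and only if $S$ meets at least two of them. Meeting a
given clopen set is a clopen condition in the Vietoris topology. So
$\{S\mid v\in\Conv(S)\}$ is compact and open, and it lies in $\C_N$. Our
sets are obtained from finitely many of these by intersections and
differences.
\end{proof}

\subsection{Counting currents}
Let $\Sub(F_N)$ be the set of nontrivial finitely generated subgroups of
$F_N$. The \emph{limit set} $\Lambda(H)\in\C_N$ of $H\in\Sub(F_N)$ is
the set of accumulation points of $H$ in $\partial X$. Its stabilizer
$\widehat H$ is the commensurator of $H$, contains $H$ with finite
index, and has the same limit set \cite[Section 4]{KN13}. In
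\cite[Definition 4.3]{KN13} the counting current $\eta_H$ is defined by
placing the mass $[\widehat H:H]$ at the limit set of each conjugate of
$\widehat H$, that is, at each translate of $\Lambda(H)$. Each translate
equals $g\Lambda(H)$ for exactly $[\widehat H:H]$ cosets $gH$, so
\begin{equation}\label{eq:eta}
\eta_H=\sum_{gH\in F_N/H}\delta_{g\Lambda(H)}.
\end{equation}
The counting current of the trivial group is $0$ by convention. We use
the following results of Kapovich and Nagnibeda.

\begin{theorem}[\cite{KN13}]\label{thm:KN}\mbox{}
\begin{enumerate}
\item The measure $\eta_H$ is a subset current for every
$H\in\Sub(F_N)$.
\item Push-forward defines an action of $\Aut(F_N)$ on $\SCurr(F_N)$ by
$\RRR$-linear homeomorphisms. It factors through $\Out(F_N)$, and
$\varphi\eta_H=\eta_{\varphi(H)}$.
\item The currents $c\eta_H$ with $c\geq0$ and $H\in\Sub(F_N)$ are dense
in $\SCurr(F_N)$.
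\end{enumerate}
\end{theorem}

Parts (1) and (3) are Lemma 4.4 and Theorem 5.8 of \cite{KN13}. A direct
proof of (3) is given in \cite{Kap17}.

\section{The intersection functional $\N$}\label{sec:functional}

\begin{theorem}\label{thm:main}
Exactly one continuous $\RRR$-bilinear map
\[
\N\colon \SCurr(F_N)\times\SCurr(F_N)\to\RRR
\]
satisfies $\N(\eta_H,\eta_K)=\N(H,K)$ for all finitely generated
$H,K\leq F_N$. This map is given by \eqref{eq:formula}. It is symmetric,
and $\N(\varphi\mu,\varphi\nu)=\N(\mu,\nu)$ for all
$\varphi\in\Out(F_N)$ and $\mu,\nu\in\SCurr(F_N)$.
\end{theorem}

We need two properties of the function $\kappa$ defined in
\eqref{eq:kappa}.

\begin{lemma}\label{lem:local}
For every subtree $Y$ and every $r\geq1$ we have
$|\kappa(Y)-\kappa(Y\cap B_r)|\leq 1/r$.
\end{lemma}

\begin{proof}
The difference is zero unless $Y$ contains $\id$ and leaves $B_r$. In
that case $Y$ and $Y\cap B_r$ have the same degree at $\id$, and both
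have more than $r$ vertices.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $L\leq F_N$, and let $Y$ be a nonempty $L$-invariant subtree with
finitely many $L$-orbits of vertices. Then
\[
\sum_{Lv\in L\backslash V(Y)}\kappa(v^{-1}Y)=\rk(L).
\]
\end{lemma}

\begin{proof}
The action is free, so $Y$ is the universal cover of the finite graph
$L\backslash Y$, whose fundamental group is $L$. Suppose that this graph
has $n$ vertices and $e$ edges. Its degrees add up to $2e$, and
$|Y|=n|L|$. Therefore the sum equals
\[
e-n+\frac{n}{|Y|}=\rank(L)-1+\frac1{|L|}.
\]
This is $0$ if $L$ is trivial. Otherwise $L$ is infinite, and it is
$\rank(L)-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: continuity.}
Put $f(S,S')=\kappa(\Conv(S)\cap\Conv(S'))$. This function vanishes
outside $C\times C$. By Lemma \ref{lem:local}, it is within $1/r$ of the
constant $\kappa(T\cap T')$ on $C_r(T)\times C_r(T')$. So $f$ is
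continuous with compact support, and \eqref{eq:formula} defines a
real-valued symmetric $\RRR$-bilinear map $\N$. Integrating the same
estimate gives
\[
\Bigl|\,\N(\mu,\nu)-\sum_{T,T'}\kappa(T\cap T')\,
\mu(C_r(T))\,\nu(C_r(T'))\Bigr|\leq\frac{\mu(C)\,\nu(C)}{r}.
\]
By Lemma \ref{lem:clopen}, both the finite sum and $\mu(C)\nu(C)$ are
continuous in $(\mu,\nu)$. Thus $\N$ is a locally uniform limit of
continuous functions, and is continuous.

\smallskip
\noindent\textbf{Step 2: counting currents.}
If $H$ or $K$ is trivial, then $\N(\eta_H,\eta_K)=0=\N(H,K)$. Let
$H,K\in\Sub(F_N)$. For a representative $g$ of each double coset $HgK$
put
\[
L_g=H\cap gKg^{-1},\qquad Y_g=\Conv(\Lambda(H))\cap\Conv(g\Lambda(K)).
\]
The subtree $Y_g$ is $L_g$-invariant. The pairs $(H,gK)$ represent the
orbits of the diagonal action of $F_N$ on $F_N/H\times F_N/K$, and the
stabilizer of $(H,gK)$ is $L_g$. So \eqref{eq:eta} gives
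\[
\eta_H\times\eta_K=\sum_{HgK}\ \sum_{L_gv\in L_g\backslash F_N}
\delta_{(v^{-1}\Lambda(H),\,v^{-1}g\Lambda(K))}.
\]
The atom indexed by $(g,v)$ lies in $C\times C$ exactly when $v\in Y_g$,
and $f$ takes the value $\kappa(v^{-1}Y_g)$ there. Since $C\times C$ has
finite mass, the sets $L_g\backslash V(Y_g)$ are finite and almost all
empty, and
\[
\N(\eta_H,\eta_K)=\sum_{HgK}\ \sum_{L_gv\in L_g\backslash V(Y_g)}
\kappa(v^{-1}Y_g).
\]
If $Y_g\neq\emptyset$, the inner sum is $\rk(L_g)$ by Lemma
\ref{lem:euler}. If $Y_g=\emptyset$, then $L_g$ is trivial, because the
axis of a nontrivial element of $L_g$ has both ends in
$\Lambda(H)\cap g\Lambda(K)$ and so lies in $Y_g$. The inner sum is then
$0=\rk(L_g)$. Hence $\N(\eta_H,\eta_K)=\N(H,K)$.

\smallskip
\noindent\textbf{Step 3: sign, uniqueness and invariance.}
The pairs $(c\eta_H,c'\eta_K)$ are dense by Theorem \ref{thm:KN}(3), and
any bilinear extension takes the value $cc'\N(H,K)\geq0$ at such a pair.
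So $\N$ is nonnegative and is the only continuous bilinear extension.
For $\varphi\in\Aut(F_N)$ we have $\N(\varphi(H),\varphi(K))=\N(H,K)$ by
the definition of $\N(H,K)$. By Theorem \ref{thm:KN}(2), the map
$(\mu,\nu)\mapsto\N(\varphi\mu,\varphi\nu)$ is therefore also a
continuous bilinear extension, and it must equal $\N$.
\end{proof}

Since $\eta_{F_N}=\delta_{\partial X}$ and $\N(H,F_N)=\rk(H)$, the
function
\begin{equation}\label{eq:rk}
\rk(\mu):=\N(\mu,\eta_{F_N})=\int_{\C_N}\kappa(\Conv(S))\,d\mu(S)
\end{equation}
is the continuous linear extension of the reduced rank. This is the
\emph{reduced rank functional} of \cite[Theorem 8.1]{KN13}. As in
\cite{Sas15}, the Friedman--Mineyev inequality now passes to currents.

\begin{corollary}
All $\mu,\nu\in\SCurr(F_N)$ satisfy
$\N(\mu,\nu)\leq\rk(\mu)\,\rk(\nu)$.
\end{corollary}

\begin{proof}
Both sides are continuous, and by \cite{Fri15,Min12} the inequality
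holds on the dense set of pairs $(c\eta_H,c'\eta_K)$.
\end{proof}

\section{The intersection map and the functional $\N$}\label{sec:map}

For $\mu,\nu\in\SCurr(F_N)$ and a Borel set $U\subset\C_N$, Sasaki
defines
\[
\widehat I(\mu,\nu)(U)=(\mu\times\nu)\{(S,S')\mid S\cap S'\in U\}.
\]
Let us check that this is a subset current. For a clopen set
$W\subset\partial X$, the condition $S\cap S'\cap W\neq\emptyset$ is
closed in $(S,S')$ by compactness. The sets
$\{S\mid S\cap W\neq\emptyset\}$ and their complements form a countable
subbase of the Vietoris topology, so $(S,S')\mapsto S\cap S'$ is a Borel
map. It is equivariant, so $\widehat I(\mu,\nu)$ is invariant. Finally,
$\widehat I(\mu,\nu)(C)\leq\mu(C)\nu(C)$, and the translates of the open
set $C$ cover $\C_N$, so $\widehat I(\mu,\nu)$ is locally finite.

\begin{theorem}[{\cite[Theorem 4.2]{Sas15}}]\label{thm:map}
All $\mu,\nu\in\SCurr(F_N)$ satisfy
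$\rk(\widehat I(\mu,\nu))=\N(\mu,\nu)$.
\end{theorem}

The proof is an instance of the mass transport principle
\cite{Hag97,AL07}. We show that the two integrands differ by the
divergence of an invariant flow.

\begin{proof}
For $S,S'\in\C_N$ put $Y=\Conv(S)\cap\Conv(S')$ and $Z=\Conv(S\cap S')$.
Since $S$ and $S'$ are closed, $Z$ is the union of the bi-infinite
geodesics contained in $Y$. By \eqref{eq:formula} and \eqref{eq:rk}, we
must show that $\kappa(Y)-\kappa(Z)$ has integral zero against
$\mu\times\nu$.

Give each subtree $T\subset Y$ a weight $m(T)$ as follows. If $Y$ is
finite and nonempty, let $m(T)=|T|/|Y|$. If $Y$ is infinite, let
$m(T)=1$ for infinite $T$ and $m(T)=0$ for finite $T$. Let
$a\in A\cup A^{-1}$. If $Y$ contains the edge $[\id,a]$, then removing
the interior of this edge leaves two subtrees $Y_a^-\ni\id$ and
$Y_a^+\ni a$, and we set
\[
\theta_a(Y)=\tfrac12\bigl(m(Y_a^-)-m(Y_a^+)\bigr).
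\]
Otherwise we set $\theta_a(Y)=0$. As a function of $(S,S')$, this is
bounded and vanishes outside $C\times C$. It is Borel, because $|Y|$ and
$|Y_a^\pm|$ are countable sums of indicators of clopen sets. Translation
by $a^{-1}$ exchanges the roles of the two sides of the edge, so
$\theta_{a^{-1}}(a^{-1}Y)=-\theta_a(Y)$. Since $\mu\times\nu$ is
invariant, the integrals of $\theta_a$ and $\theta_{a^{-1}}$ cancel. It
remains to verify that
\begin{equation}\label{eq:div}
\kappa(Y)-\kappa(Z)=\sum_{a\in A\cup A^{-1}}\theta_a(Y).
\end{equation}

Both sides vanish if $\id\notin Y$. Assume $\id\in Y$, and let
$d=\deg_Y(\id)$. If $Y$ is finite, then $Z$ is empty, and each edge at
$\id$ contributes $\frac12-|Y_a^+|/|Y|$. The total is
$d/2-(|Y|-1)/|Y|=\kappa(Y)$, as required.

If $Y$ is infinite, then $\kappa(Y)=d/2-1$. Let $k\geq1$ be the number
of edges at $\id$ for which $Y_a^+$ is infinite. Each of the other $d-k$
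edges contributes $\frac12$. If $k=1$, the remaining edge contributes
$-\frac12$, and $\kappa(Z)=0$ because $\id\notin Z$. If $k\geq2$, the
remaining edges contribute $0$, and $\kappa(Z)=k/2-1$ because these are
exactly the edges of $Z$ at $\id$. In both cases \eqref{eq:div} holds.
\end{proof}

\begin{remark}
The tree $Z$ has no vertex of degree less than two, so
$\kappa(Z)\geq0$. The proof above therefore shows that the integral
\eqref{eq:formula} is nonnegative without any appeal to the density of
the currents $c\eta_H$.
\end{remark}

\end{document}
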